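\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dn}{\partial_\nu}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\ad}{ad}

\title[Robin eigenvalues and boundary regularity]{Robin eigenvalues in the Dirichlet limit\\ and the regularity of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the behavior of the lowest Robin eigenvalue of the Laplacian, as the parameter $\alpha$ tends to $+\infty$, characterizes the regularity of the boundary. For a $C^1$ domain in $\R^d$ and an integer $N>d$, this eigenvalue has an expansion of order $N$ in powers of $1/\alpha$ if and only if the boundary is of Sobolev class $H^{(N+1)/2}$. In that case all the eigenvalues, simple or multiple, have such an expansion. The growth of the coefficients determines the Gevrey class of the boundary, and the series is Borel summable if and only if the boundary is real analytic. For Lipschitz domains we give a necessary and sufficient condition for an expansion of any given order, and we show that the same regularity holds outside a closed null set.
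\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Throughout the paper $\Omega\subset\R^d$, $d\geq2$, is a bounded, connected Lipschitz domain with boundary $\Gamma$ and outer normal $\nu$. Let $\lambda_1^\alpha<\lambda_2^\alpha\leq\dots$ be the eigenvalues of
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \dn u+\alpha u=0\ \text{ on }\Gamma .
\]
As $\alpha\to+\infty$ they increase to the Dirichlet eigenvalues $\lambda_1<\lambda_2\leq\dots$. The asymptotic behavior in this limit is the subject of \cite[Open problem 4.7]{BFK}.

If $\lambda_n$ is simple, with normalized eigenfunction $\varphi_n$, then
\begin{equation}\label{eq:first}
\lambda_n^\alpha=\lambda_n-\frac1\alpha\int_\Gamma(\dn\varphi_n)^2\,dS+o\Big(\frac1\alpha\Big).
\end{equation}
Filinovskiy \cite{Fil} proved this for $C^3$ domains. Belgacem, BelHadjAli, BenAmor and Thabet \cite{BBBT} found the second term for $C^\infty$ domains, including multiple eigenvalues. Ognibene \cite{Ogn} introduced a boundary torsion function and used it to prove \eqref{eq:first}, and its version for multiple eigenvalues, on every Lipschitz domain. His remainder improves to $O(\alpha^{-4/3})$ on $C^{1,1}$ domains and to $O(\alpha^{-2})$ on $C^{2,1}$ domains. First-order results have since been obtained for the $p$-Laplacian \cite{BDM} and in an abstract setting \cite{BORS}. For complex $\alpha$, see \cite{BKL}.

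In these works, regularity of $\Gamma$ is an assumption that yields information on $\lambda_n^\alpha$. Since the first term exists on all Lipschitz domains, one may ask how much regularity the further terms really need. We find the exact amount for every order $N>d$, by proving that the implication can be reversed. To our knowledge, no converse of this kind was known in the Dirichlet limit.

\subsection{Main results}

\begin{definition}
We say that $\lambda_n^\alpha$ has an \emph{expansion of order $N$} if, for some real numbers $a_j$,
\[
\lambda_n^\alpha=\sum_{j=0}^N a_j\alpha^{-j}+o(\alpha^{-N})\quad\text{as }\alpha\to+\infty .
\]
\end{definition}

We say that $\Gamma$ belongs to a class of functions near a point if, after a rigid motion, it is the graph of a function of that class near the point. We denote by $H^\sigma$ the $L^2$-Sobolev spaces. For $s\geq1$, the Gevrey class $G^s$ is defined by the local bounds $|D^l\rho|\leq C^{l+1}l!^s$. Thus $G^1$ is the real analytic class.

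\begin{theorem}\label{thm:sob}
Let $\Omega$ be of class $C^1$ and let $N>d$ be an integer. The following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda_1^\alpha$ has an expansion of order $N$;
\item[(b)] $\lambda_n^\alpha$ has an expansion of order $N$ for every $n$;
\item[(c)] $\Gamma$ is of class $H^{(N+1)/2}$.
\end{enumerate}
In particular, $\lambda_1^\alpha$ has expansions of all orders if and only if $\Gamma$ is of class $C^\infty$.
\end{theorem}

For instance, on a planar $C^1$ domain the third-order term exists exactly when the boundary has square integrable curvature. Beyond $C^\infty$, the regularity is recorded in the size of the coefficients. Consider the condition
\begin{equation}\label{eq:growth}
\lambda_1^\alpha\text{ has expansions of all orders, and }|a_j|\leq A^j j!^s\text{ for some $A$ and all }j\geq1 .
\end{equation}

\begin{theorem}\label{thm:gev}
Let $\Omega$ be of class $C^1$ and let $s\geq1$. Then \eqref{eq:growth} holds if and only if $\Gamma$ is of class $G^s$.

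Moreover, $\Gamma$ is real analytic if and only if $\lambda_1^\alpha$ has a Borel summable expansion. This means that $\mathcal B(\zeta)=\sum_j a_j\zeta^j/j!$ converges near $0$, continues analytically along $(0,+\infty)$, and satisfies
\[
\lambda_1^\alpha=\alpha\int_0^\infty e^{-\alpha\zeta}\,\mathcal B(\zeta)\,d\zeta\quad\text{for all large }\alpha .
\]
\end{theorem}

Some assumption on $\Omega$ is needed, since on a square $\lambda_1^\alpha$ is a convergent power series in $1/\alpha$. The next result shows that sharp protrusions are the only obstruction. From now on, $\varphi>0$ is the normalized first Dirichlet eigenfunction.

\begin{theorem}\label{thm:lip}
Let $\Omega$ be Lipschitz and suppose that $\lambda_1^\alpha$ has an expansion of order $N>d$. Then $\dn\varphi$ is H\"older continuous, and the closed set $\Sigma:=\{x\in\Gamma:\dn\varphi(x)=0\}$ has zero surface measure. Furthermore:
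\begin{enumerate}
\item[(i)] near every point of $\Gamma\setminus\Sigma$ the boundary is of class $H^{(N+1)/2}$, and it is of class $G^s$ if \eqref{eq:growth} holds;
\item[(ii)] at every $x_0\in\Sigma$ we have $\varphi(x)=O(|x-x_0|^{1+\beta})$ for all $\beta<\min\{1,(N-d)/2\}$;
\item[(iii)] $\Sigma$ is empty if $\Omega$ is of class $C^1$, and also if $N\geq d+2$ and $\Gamma$ is locally a graph with Lipschitz constant smaller than $1/\sqrt{d-1}$.
\end{enumerate}
\end{theorem}

\subsection{Comments on the main results}

\begin{enumerate}
\item Proposition \ref{prop:crit} gives a necessary and sufficient condition for $\lambda_1^\alpha$ to have an expansion of order $N$, for every $N$ and every Lipschitz domain. Order two, for example, is equivalent to $\dn\varphi\in H^{1/2}(\Gamma)$. On $C^{1,1}$ domains, where eigenfunctions lie in $H^2$, the same proposition replaces the remainder $O(\alpha^{-4/3})$ of \cite{Ogn} by a second-order expansion of every eigenvalue.

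\item In the plane, both thresholds in Theorem \ref{thm:lip}(iii) are sharp. The square has Lipschitz constant $1$. The regular pentagon has a smaller constant, and $\dn\varphi$ behaves like $r^{2/3}$ at its vertices. Thus $\dn\varphi\in H^1(\Gamma)$, and Proposition \ref{prop:crit} and Section \ref{app:harm} give an expansion of order $3$.

\item By Theorem \ref{thm:gev} and analyticity in $\alpha$, on an analytic domain the numbers $a_j$ determine $\lambda_1^\alpha$ for all real $\alpha$.

\item A theorem in the same spirit is due to Smith and Zworski \cite{SZ}: the expansion of the heat trace of a Schr\"odinger operator detects the Sobolev regularity of the potential. Our starting point is the torsion function of \cite{Ogn}. The correctors of Section \ref{sec:prel} are those of classical asymptotic perturbation theory \cite[Chapter VIII]{Kato}; see \cite{CD} for the Robin source problem. The principle that a regular Poisson kernel forces a regular boundary comes from \cite{AC,Jer}. We also use the hodograph transform of \cite{KN}, the localized translations of \cite{EPS}, and the commutator method of \cite{Nel}.
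\end{enumerate}

We leave three questions open.
\begin{enumerate}
\item[(i)] Does the condition in Proposition \ref{prop:crit} have a geometric form when $2\leq N\leq d$?
\item[(ii)] Which singularities can occur on $\Sigma$ when there are expansions of all orders?
\item[(iii)] For which analytic domains does the series converge?
\end{enumerate}

\subsection{Disclaimer on notation and normal derivatives}

We put $\e=1/\alpha$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$, the norm of $L^2(\Gamma)$ is $\|\cdot\|_\Gamma$, and $\langle\cdot,\cdot\rangle$ is the duality on $\Gamma$. All pairings are bilinear. The Robin Laplacian $H_\alpha$ is associated with the form
\[
q(u,v)=(\nabla u,\nabla v)+\alpha\langle u,v\rangle .
\]
If $u\in H^1(\Omega)$ and $\Delta u\in L^2(\Omega)$, then $\dn u\in H^{-1/2}(\Gamma)$ is defined by Green's formula. The results we quote, apart from textbook elliptic and perturbation theory, are stated in Appendix \ref{app}.

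\section{Sketch of the proof}

Inserting formal series $\sum\e^ju_j$ and $\sum\e^ja_j$ into the Robin problem leads to the boundary conditions $u_{j+1}=-\dn u_j$. Each step costs one derivative, so on a nonsmooth domain the recursion may stop. If it reaches $u_m$, we prove that
\[
\lambda_1^\alpha=R(\e)-\e^{2m}\,T_\alpha(\dn u_m)+\text{smaller terms},
\]
where $R$ is analytic and $T_\alpha$ is the torsional rigidity of \cite{Ogn}. Now $T_\alpha$ is the Stieltjes transform of a positive measure, so no cancellation can occur. The eigenvalue therefore has a further term only if $\dn u_m$ has a further half derivative.

To pass from the correctors to the geometry, we read the recursion backwards, as a chain of Neumann problems $\dn u_j=-u_{j+1}$. On a Lipschitz domain each of these improves integrability. When $N>d$ the chain is long enough to make $u_1$ H\"older continuous. Then $\varphi$ solves the free boundary problem
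\[
-\Delta\varphi=\lambda_1\varphi\ \text{ in }\{\varphi>0\},\qquad |\nabla\varphi|=u_1\ \text{ on }\partial\{\varphi>0\},
\]
and $\Gamma$ is of class $C^{1,\gamma}$ where $u_1>0$. The regularity of the datum $u_1$ itself depends on that of $\Gamma$. We therefore improve the boundary and all the correctors together, using paraproducts in the Sobolev scale and majorant series in the Gevrey scale.

\section{Preliminaries on the torsion function and the correctors}\label{sec:prel}

For $h\in H^{-1/2}(\Gamma)$, let $w\in H^1(\Omega)$ be the harmonic function defined by
\[
q(w,v)=\langle h,v\rangle\quad\text{for all }v\in H^1(\Omega).
\]
Set $T_\alpha(h):=\langle h,w\rangle=q(w,w)$. For $h\in L^2(\Gamma)$, these are the torsion function and the torsional rigidity of \cite{Ogn}.

\begin{lemma}\label{lem:tor}
We have $\|w\|^2\leq C\e\,T_\alpha(h)$. As $\alpha\to+\infty$,
\[
T_\alpha(h)\to0\qquad\text{and}\qquad \alpha T_\alpha(h)\to\|h\|_\Gamma^2\in[0,+\infty].
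\]
If $h\in L^2(\Gamma)$ and $T_\alpha(h)=\e\|h\|_\Gamma^2+O(\e^2)$, then $h\in H^{1/2}(\Gamma)$.
\end{lemma}

\begin{proof}
The first bound follows from $\|w\|\leq C\|w\|_\Gamma$ (Section \ref{app:harm}). Let $\{e_k\}$ be an orthonormal basis of $L^2(\Gamma)$ made of Steklov eigenfunctions, with eigenvalues $\kappa_k\geq0$, and put $c_k=\langle h,e_k\rangle$. Then
\[
T_\alpha(h)=\sum_k\frac{c_k^2}{\alpha+\kappa_k},\qquad
\alpha\|h\|_\Gamma^2-\alpha^2T_\alpha(h)=\sum_k\frac{\alpha\kappa_k}{\alpha+\kappa_k}\,c_k^2,
\]
where the second identity requires $h\in L^2(\Gamma)$. Since $H^{1/2}(\Gamma)$ is described by $\sum(1+\kappa_k)c_k^2<\infty$, the claims follow by dominated and monotone convergence.
\end{proof}

Let $\lambda$ be a Dirichlet eigenvalue of multiplicity $M$. We work with rows of $M$ functions, so that pairings such as $(u,v)=\int u^Tv$ are $M\times M$ matrices. Let $u_0$ be a row of orthonormal eigenfunctions and let $a_0=\lambda I$. For $j\geq1$ we look for a \emph{corrector} $u_j\in H^1(\Omega)^M$ and a matrix $a_j$ such that
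\begin{equation}\label{eq:corr}
-\Delta u_j=\sum_{i=0}^ju_{j-i}\,a_i\ \text{ in }\Omega,\qquad u_j=-\dn u_{j-1}\ \text{ on }\Gamma,\qquad (u_0,u_j)=0 .
\end{equation}
Given the previous correctors, the Fredholm alternative shows that $u_j$ exists if and only if $\dn u_{j-1}\in H^{1/2}(\Gamma)^M$. It is then unique, and
\begin{equation}\label{eq:aj}
a_j=\langle\dn u_0,u_j\rangle=-\langle\dn u_0,\dn u_{j-1}\rangle .
\end{equation}
For $\lambda=\lambda_1$ everything is scalar, and we take $u_0=\varphi$.

\begin{definition}
The eigenvalue $\lambda$ satisfies $(C_{2m})$ if $u_0,\dots,u_m$ exist. It satisfies $(C_{2m+1})$ if, in addition, $\dn u_m\in L^2(\Gamma)^M$.
\end{definition}

Condition $(C_1)$ always holds, by Section \ref{app:harm}.

\begin{lemma}\label{lem:eff}
Assume $(C_{2m})$. Let $h=\dn u_m$, let $w$ be the corresponding row of torsion functions, and let $T=\langle h,w\rangle$. There is a symmetric matrix $R(\e)$, analytic near $\e=0$, such that the Robin eigenvalues converging to $\lambda$ are the eigenvalues of a symmetric matrix of the form
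\begin{equation}\label{eq:eff}
R(\e)-\e^{2m}T+O(\eta),\qquad \eta:=\e^{2m+1}(|T|+\e).
\end{equation}
If $M=1$, the Robin eigenvalue also equals $\sum_{j\leq m}a_j\e^j+o(\e^m)$.
\end{lemma}

\begin{proof}
Put $U=\sum_{j\leq m}\e^ju_j$ and $\ell=\sum_{j\leq m}\e^ja_j$. By \eqref{eq:corr},
\begin{equation}\label{eq:U}
-\Delta U=U\ell-\e^{m+1}r,\qquad \dn U+\alpha U=\e^mh,\qquad
r:=\sum_{i,j\leq m<i+j}\e^{i+j-m-1}u_ja_i .
\end{equation}
Hence $V:=U-\e^mw$ belongs to the domain of $H_\alpha$. By Lemma \ref{lem:tor},
\begin{equation}\label{eq:res}
H_\alpha V-V\ell=\e^mw\ell-\e^{m+1}r,\qquad \|H_\alpha V-V\ell\|^2=O(\eta).
\end{equation}
Since $V\to u_0$ in $L^2$, this proves the last assertion.

Let $Y$ be the component of $V$ orthogonal to the $M$ Robin eigenfunctions under consideration. The other Robin eigenvalues stay away from $\lambda$, and $\ell-\lambda I=O(\e)$. Thus \eqref{eq:res} gives $\|Y\|^2+\|H_\alpha Y\|^2=O(\eta)$. The row $V-Y$ is a basis of the spectral subspace, and replacing $V$ by $V-Y$ changes $q(V,V)$ and $(V,V)$ by $O(\eta)$. It therefore suffices to compute $(V,V)^{-1/2}q(V,V)(V,V)^{-1/2}$.

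The identity $q(w,V)=(w,H_\alpha V)$ reads
\[
\langle h,U\rangle-\e^mT=(w,U)\ell-\e^{m+1}(w,r),
\]
so that
\[
\e^m(w,U)=\e^m\langle h,U\rangle\ell^{-1}-\lambda^{-1}\e^{2m}T+O(\eta).
\]
Expanding $V=U-\e^mw$ and using $q(w,\cdot)=\langle h,\cdot\rangle$, we get
\[
q(V,V)=Q_1(\e)+\e^{2m}T,\qquad (V,V)=Q_0(\e)+2\lambda^{-1}\e^{2m}T+O(\eta).
\]
Since the trace of $U$ is divisible by $\e$, the symmetric matrices $Q_0$ and $Q_1$ are analytic near $0$, with $Q_0(0)=I$ and $Q_1(0)=\lambda I$. Also $\e^{2m}T=O(\e)$; for $m=0$ this follows from $(C_1)$. Consequently
\[
q(V,V)-\lambda(V,V)=Q_1-\lambda Q_0-\e^{2m}T+O(\eta)=O(\e).
\]
Multiply on both sides by $(V,V)^{-1/2}=Q_0^{-1/2}+O(\e^{2m}|T|+\eta)$. This gives \eqref{eq:eff} with $R=Q_0^{-1/2}Q_1Q_0^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $\Omega$ be Lipschitz and $N\geq1$. If $\lambda_n$ satisfies $(C_N)$, then $\lambda_n^\alpha$ has an expansion of order $N$. If $\lambda_n$ is simple, the converse holds as well.
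\end{proposition}

\begin{proof}
By Lemma \ref{lem:tor}, the matrix \eqref{eq:eff} equals $R(\e)+o(\e^{2m})$ under $(C_{2m})$. Under $(C_{2m+1})$ it equals $R(\e)-\e^{2m+1}\langle h,h\rangle+o(\e^{2m+1})$. By Rellich's theorem, the ordered eigenvalues of an analytic symmetric matrix are convergent power series for small $\e\geq0$. This proves the first claim.

For the converse we argue by induction. Assume $(C_{N-1})$ and an expansion of order $N$, and write $N=2m+1$ or $N=2m+2$. By \eqref{eq:eff}, for some polynomial $P$,
\[
\e^{2m}T\,(1+O(\e))=P(\e)+O(\e^N).
\]
Since $T\to0$, the polynomial is divisible by $\e^{2m+1}$. Hence $T=O(\e)$ and $h\in L^2(\Gamma)$, which settles the odd case. If $N=2m+2$, we obtain $T=c\e+O(\e^2)$, where necessarily $c=\|h\|^2_\Gamma$. By Lemma \ref{lem:tor}, $h\in H^{1/2}(\Gamma)$, so $u_{m+1}$ exists.
\end{proof}

In particular, if $\lambda_1^\alpha$ has expansions of all orders, then all the correctors exist. By the last assertion of Lemma \ref{lem:eff}, the coefficients of the expansion are then the numbers \eqref{eq:aj}.

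\begin{lemma}\label{lem:size}
If \eqref{eq:growth} holds, then $\|u_j\|_{H^1(\Omega)}\leq B^{j+1}j!^s$ for some $B$ and all $j$.
\end{lemma}

\begin{proof}
The formal series $\hat U=\sum\e^ju_j$ and $\hat\lambda=\sum\e^ja_j$ satisfy $q(\hat U,\cdot)=\hat\lambda(\hat U,\cdot)$. Hence the form $q-\hat\lambda(\cdot,\cdot)$ takes the same value on $U=\sum_{j\le m}\e^ju_j$ and on $\hat U-U$. The polynomial $q(U,U)$ has degree at most $2m$, so comparing the coefficients of $\e^{2m+1}$ gives
\begin{equation}\label{eq:wigner}
\|u_{m+1}\|_\Gamma^2=-\sum_{j,l\leq m}a_{2m+1-j-l}\,(u_j,u_l).
\end{equation}
Suppose that $\|u_j\|\leq B^jj!^s$ for $j\leq m$, where $B\geq2\cdot3^sA$. For $i=1+(m-j)+(m-l)$ we have $i!\leq3^i(m-j)!\,(m-l)!$, and so $i!\,j!\,l!\leq3^im!^2$. Summing two geometric series in \eqref{eq:wigner} yields
\[
\|u_{m+1}\|_\Gamma^2\leq4\cdot3^sA\,B^{2m}m!^{2s}.
\]
By \eqref{eq:corr} we also have $\|(\Delta+\lambda_1)u_{m+1}\|\leq2AB^m(m+1)!^s$. Now \eqref{eq:dual} gives $\|u_{m+1}\|\leq CB^m(m+1)!^s$, with $C$ independent of $B$ and $m$. The induction closes if $B\geq C$. Finally, we use
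\[
\|\nabla u_j\|^2=(u_j,-\Delta u_j)-\langle u_{j+1},u_j\rangle
\]
and enlarge $B$.
\end{proof}

\section{Regularity estimates}

\subsection{From Lipschitz to $C^{1,\gamma}$}

In this subsection $\lambda_1$ satisfies $(C_N)$ with $N>d$. We set $m=\lfloor N/2\rfloor$ and $h_j=\dn u_j$, and we fix
\[
0<\beta<\min\{1,(N-d)/2\}.
\]

\begin{lemma}\label{lem:int}
The function $u_1$ is H\"older continuous on $\overline\Omega$, and
\[
u_j\in L^{\frac d{j-1-\beta}}(\Omega)\ \text{ for }2\leq j\leq m,\qquad
h_j\in L^{\frac{d-1}{j-\beta}}(\Gamma)\ \text{ for }1\leq j<N/2 .
\]
Any exponent smaller than $2$ may be replaced by $2$.
\end{lemma}

\begin{proof}
If $N$ is odd, then $m-\beta>(d-1)/2$, so the claim on $h_m$ follows from $(C_N)$. For $j<m$ we have $h_j=-u_{j+1}$ on $\Gamma$. If $d=2$, the integrability claims now follow from the Sobolev embeddings.

Let $d\geq3$. Write $u\in\mathcal L(\mu)$ if $u\in L^{d/\mu}(\Omega)$ and $u|_\Gamma\in L^{(d-1)/\mu}(\Gamma)$. Put $\mu_j=\min\{j-1-\beta,(d-2)/2\}$. We show, for $j=m,m-1,\dots,2$, that $u_0,\dots,u_j\in\mathcal L(\mu_j)$.

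When $\mu_j=(d-2)/2$, this is the Sobolev embedding. This case includes $j=m$ for even $N$. Otherwise $\mu_j=j-1-\beta$, and for $i\leq j$ we have
\[
(1-\Delta)u_i\in L^{d/(2+\mu_j)}(\Omega),\qquad h_i\in L^{(d-1)/(1+\mu_j)}(\Gamma).
\]
For $j<m$ this follows from the previous step. For $j=m$ and odd $N$, it holds because both exponents are smaller than $2$. Section \ref{app:neu}(a) completes the step.

Finally, $h_1\in L^{(d-1)/(1-\beta)}(\Gamma)$ and $(\Delta+\lambda_1)u_1=-a_1\varphi$ is bounded. Section \ref{app:neu}(b) gives the H\"older continuity.
\end{proof}

Let $g:=u_1|_\Gamma=-\dn\varphi\geq0$, so that $\Sigma=\{g=0\}$. We extend $\varphi$ by zero. Then
\begin{equation}\label{eq:meas}
\Delta\varphi=g\,dS-\lambda_1\varphi\quad\text{in }\R^d .
\end{equation}

\begin{lemma}\label{lem:sing}
The set $\Sigma$ has zero surface measure, and $\varphi(x)=O(|x-x_0|^{1+\beta})$ at each $x_0\in\Sigma$.
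\end{lemma}

\begin{proof}
By Green's formula, $g\,dS=\lambda_1\int_\Omega\varphi(x)\,\omega^x\,dx$, where $\omega^x$ is harmonic measure. Hence $g>0$ almost everywhere, by Section \ref{app:harm}.

The negative part $z$ of $u_1$ belongs to $H_0^1(\Omega)$. By Kato's inequality, $-\Delta z\leq\lambda_1z+|a_1|\varphi$. With $\Delta_D$ the Dirichlet Laplacian, it follows that $\frac d{dt}e^{t(\Delta_D+\lambda_1)}z\geq-|a_1|\varphi$. Therefore, by \eqref{eq:IU},
\[
z\leq e^{\Delta_D+\lambda_1}z+|a_1|\varphi\leq C\varphi .
\]
Thus $u_1+C\varphi$ is nonnegative and vanishes at $x_0$. Its Laplacian is bounded and its normal derivative is $h_1-Cg$. Section \ref{app:neu}(b) gives $g(x)\leq C|x-x_0|^\beta$.

By \eqref{eq:meas}, the derivative in $r$ of the mean of $\varphi$ over $\partial B_r(x_0)$ is at most $Cr^\beta$. These means are therefore $O(r^{1+\beta})$. The pointwise bound follows, because $\varphi+C|x-x_0|^2$ is nonnegative and subharmonic.
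\end{proof}

\begin{lemma}\label{lem:visc}
Near each point of $\Gamma\setminus\Sigma$, the boundary is of class $C^{1,\gamma}$ and $\varphi$ is $C^{1,\gamma}$ up to the boundary, for some $\gamma>0$.
\end{lemma}

\begin{proof}
By Section \ref{app:fb} and Schauder theory, it suffices to show that $|\nabla\varphi|=g$ in the viscosity sense at every $x_0\in\Gamma$.

\emph{Step 1: contact from below.} Let $\Phi\in C^1(\R^d)$ be the Newtonian potential of $\lambda_1\varphi$. Then $\varphi-\Phi$ is harmonic in $\Omega$, with trace in $H^1(\Gamma)$. By Section \ref{app:harm},
\[
\nabla\varphi(x)=\nabla\Phi(x)-\int_\Gamma(g\nu+\nabla\Phi)\,d\omega^x .
\]
Hence $\varphi$ is Lipschitz, and $\limsup_{x\to x_0}|\nabla\varphi(x)|\leq g(x_0)$. This gives the required inequality for test functions touching from below.

\emph{Step 2: contact from above.} Take $x_0=0$ and suppose that $\varphi\leq bx_d^+ +o(|x|)$. We must show that $b\geq g(0)$. Along a sequence $r\to0$, the functions $\varphi(rx)/r$ converge to a Lipschitz function $\phi$, and the sets $\Gamma/r$ converge to an entire Lipschitz graph $\Gamma_0\ni0$. By \eqref{eq:meas} and the lower semicontinuity of area,
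\begin{equation}\label{eq:blow}
0\leq\phi\leq bx_d^+,\qquad \Delta\phi\geq g(0)\,\mathcal H^{d-1}|_{\Gamma_0}.
\end{equation}
Green's formula on half balls gives
\[
\frac d{dr}\Big(r^{-d-1}\int_{\partial B_r}\phi\,x_d^+\,dS\Big)=r^{-d-1}\int_{B_r}x_d^+\,d(\Delta\phi)\geq0 .
\]
Blow up $\phi$ and $\Gamma_0$ once more. The new limits still satisfy \eqref{eq:blow}, and for them the monotone quantity above is constant. The new function is thus harmonic in $\{x_d>0\}$, so it equals $b'x_d^+$ with $b'\leq b$. The second inequality in \eqref{eq:blow} now gives $b'\geq g(0)$.
\end{proof}

\subsection{Sobolev regularity}

We flatten the boundary by maps $x=(y',v(y))$, defined for $y_d\geq0$, with $v_d:=\partial_dv>0$. Let $z_j(y)=u_j(x)$ and $\theta=\sqrt{1+|\nabla'v|^2}$. Define the positive definite symmetric matrix $K(p)$ by
\[
K(p)\xi\cdot\xi=p_d\,|\xi'-p'\xi_d/p_d|^2+\xi_d^2/p_d .
\]
Then, for test functions $\psi$ supported near the origin,
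\begin{equation}\label{eq:flat}
\int_{y_d>0}K(\nabla v)\nabla z_j\cdot\nabla\psi=\int_{y_d>0}v_d\sum_{i\leq j}z_{j-i}a_i\,\psi+\int_{y_d=0}\theta\,(\dn u_j)\,\psi .
\end{equation}

In this subsection all function spaces are understood locally near the origin, on neighborhoods that may shrink. We extend $v$ and $z_j$ to $y_d<0$ by a reflection of sufficiently high order,
\[
Ez(y)=\sum_kc_k\,z(y',-ky_d).
\]
The paraproduct with symbol $b$ is denoted by $P_b$; see Section \ref{app:para}.

\begin{lemma}\label{lem:para}
Let $0<\gamma<1$, $t\geq0$ and $0\leq\tau\leq t+\gamma$. Let $b\in C^\gamma$ be a matrix field with $b(0)$ symmetric and positive definite. Let $z\in H^{1+t}$ be smooth for $y_d>0$. Suppose that $\mathcal A-P_b\nabla z\in H^\tau$, that $f\in H^{(\tau-1)_+}$, and that
\[
\int_{y_d>0}\mathcal A\cdot\nabla\psi=\int_{y_d>0}f\psi+\int_{y_d=0}h\psi .
\]
Assume either that this holds for all test functions and $h\in H^{\tau-1/2}$, or that it holds for those vanishing on $\{y_d=0\}$ and $z|_{y_d=0}\in H^{\tau+1/2}$. Then $z\in H^{1+\tau}$.
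\end{lemma}

\begin{proof}
Choose $b'\in C^\gamma(\R^d)$ equal to $b-b(0)$ near $0$, with $\|b'\|_\infty$ as small as we wish. Let $\chi$ be a cutoff with small support, equal to $1$ near $0$ and independent of $y_d$ for small $|y_d|$. Put $Z=\chi z$ on the half space. Then $\chi Ez-EZ$ is smooth, because it vanishes near the hyperplane. By the commutator estimate,
\[
\chi\mathcal A=b(0)\nabla Z+P_{b'}\nabla EZ+F,\qquad F\in H^\tau .
\]
Testing the equation with $\chi\psi$, we get
\[
\int\big(b(0)\nabla Z\cdot\nabla\psi+Z\psi\big)
=-\int(P_{b'}\nabla EZ+F)\cdot\nabla\psi+\int\tilde f\psi+\int_{y_d=0}\chi h\psi ,
\]
where $\tilde f=\chi f-\mathcal A\cdot\nabla\chi+Z\in H^{(\tau-1)_+}$.

The constant coefficient problem on the left, with either boundary condition, maps data with the stated regularity into $H^{1+\tau}$ of the half space. This is classical for integer $\tau$ and follows by interpolation otherwise. Hence $Z+\mathcal KZ\in H^{1+\tau}$, where the linear operator $\mathcal K$ has norm at most $C\|b'\|_\infty<1$ on both $H^1$ and $H^{1+\tau}$. A Neumann series concludes the proof.
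\end{proof}

\begin{proposition}\label{prop:sobnec}
If $\lambda_1$ satisfies $(C_N)$ with $N>d$, then $\Gamma$ is of class $H^{(N+1)/2}$ near every point of $\Gamma\setminus\Sigma$.
\end{proposition}

\begin{proof}
Let the point be the origin, with inner normal $e_d$. By Lemma \ref{lem:visc}, $y=(x',\varphi(x))$ is a $C^{1,\gamma}$ change of variables. Write its inverse as $x=(y',v(y))$, so that $\Gamma$ is the graph of $v(\cdot,0)$. Set
\[
\Psi(p)=\nabla_p\,\frac{1+|p'|^2}{2p_d}.
\]
The matrix $\Psi'(p)$ is positive definite for $p_d>0$, and $\Psi(\nabla v)=(-\nabla'\varphi,-|\nabla\varphi|^2/2)$. The chain rule gives
\begin{equation}\label{eq:hod}
\dive\Psi(\nabla v)=\lambda_1y_d\ \text{ for }y_d>0,\qquad \Psi_d(\nabla v)=-z_1^2/2\ \text{ for }y_d=0 .
\end{equation}
Decrease $\gamma$ so that $\gamma\leq\beta$ and $z_1\in C^\gamma$. Lemma \ref{lem:int} and the embedding of Lebesgue spaces into Zygmund spaces give
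\begin{equation}\label{eq:zyg}
z_j\in C_*^{1+\gamma-j}\quad(1\le j\leq m),\qquad h_j\in C_*^{\gamma-j}(\R^{d-1})\quad(1\le j<N/2).
\end{equation}

Consider the statement
\[
S(\sigma):\qquad v\in H^{1+\sigma},\qquad z_j\in H^{1+(\sigma-j)_+}\ \text{ for }1\leq j\leq m .
\]
It holds for $\sigma=\gamma/2$. We assume $S(\sigma)$ and prove $S(\sigma')$ for $\sigma'=\min\{\sigma+\gamma,N/2\}$. Note that $K(\nabla v)$, $v_d$ and $\theta$ belong to $H^\sigma\cap C^\gamma$. The restriction of $\theta$ to the hyperplane belongs to $H^{\sigma-1/2}\cap C^\gamma$; for $\sigma\leq1/2$ this is trivial.

We treat $j=m,m-1,\dots,1$ in this order. Put $t=(\sigma-j)_+$ and $\tau=\sigma'-j$. There is nothing to prove unless $\tau>0$, and then $j<N/2$. By \eqref{eq:zyg} and \eqref{eq:prod} with $\mu=j-\gamma$,
\[
K(\nabla v)\nabla z_j-P_{K(\nabla v)}\nabla z_j\in H^\tau,\qquad v_d\sum_{i\leq j}z_{j-i}a_i\in H^\tau .
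\]
Moreover $h_j\in H^{\tau-1/2}\cap L^2$. For $j<m$ this holds because $h_j$ is the trace of $-z_{j+1}$, which has just been treated. For $j=m$ it holds because $\tau\leq1/2$. Applying \eqref{eq:prod} on $\R^{d-1}$, we get $\theta h_j\in H^{\tau-1/2}$. Lemma \ref{lem:para} and \eqref{eq:flat} yield $z_j\in H^{1+\tau}$.

In particular, the trace of $z_1^2$ belongs to $H^{\sigma'-1/2}$. By \eqref{eq:paralin}, Lemma \ref{lem:para} applies to \eqref{eq:hod} with $b=\Psi'(\nabla v)$, $t=\sigma$ and $\tau=\sigma'$. Thus $v\in H^{1+\sigma'}$.

After finitely many steps we reach $S(N/2)$, and then $v(\cdot,0)\in H^{(N+1)/2}$.
\end{proof}

\begin{proposition}\label{prop:sobsuf}
If $N>d$ and $\Gamma$ is of class $H^{(N+1)/2}$, then every Dirichlet eigenvalue satisfies $(C_N)$.
\end{proposition}

\begin{proof}
In each chart, let $v$ be an $H^{1+N/2}$ extension of the graph function, plus a large multiple of $y_d$. Then $\nabla v\in H^{N/2}\subset C^\gamma$ with $\gamma=1/4$. Multiplication by functions in $H^{N/2}$ preserves $H^t$ for $0\leq t\leq N/2$.

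We prove by induction on $j\leq m=\lfloor N/2\rfloor$ that $u_j$ exists and that $z_j\in H^{1+N/2-j}$ in every chart. The boundary datum of $z_j$ lies in $H^{1/2+N/2-j}$. Indeed, it vanishes for $j=0$, and otherwise it is the trace of $\theta^{-1}K(\nabla v)\nabla z_{j-1}\cdot e_d$. In particular $u_j$ exists.

Suppose that $z_j\in H^{1+t}$ with $0\le t<N/2-j$, and put $\tau=\min\{t+\gamma,N/2-j\}$. Then
\[
K(\nabla v)\nabla z_j-P_{K(\nabla v)}\nabla z_j\in H^\tau .
\]
To see this, use \eqref{eq:prod} with $\mu=0$ if $t>d/2$, and with $\mu=d/2-t+\gamma$ otherwise. The Dirichlet case of Lemma \ref{lem:para} gives $z_j\in H^{1+\tau}$. Starting from $t=0$ and iterating completes the induction step.

If $N$ is odd, the trace of $u_m$ belongs to $H^1(\Gamma)$. Then $\dn u_m\in L^2(\Gamma)$ by Section \ref{app:harm}.
\end{proof}

\subsection{Gevrey regularity}

For $B\geq1$ we use the weights $W_{j,l}=B^j(j+l)!^s/l!$. They are nondecreasing in both indices, and
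\begin{equation}\label{eq:W}
W_{0,p}W_{j,l}\leq W_{j,l+p},\qquad W_{i,0}W_{j,l}\leq W_{i+j,l},\qquad W_{j+1,l-1}=Bl\,W_{j,l}.
\end{equation}

\begin{proposition}\label{prop:gevnec}
If \eqref{eq:growth} holds, then $\Gamma$ is of class $G^s$ near every point of $\Gamma\setminus\Sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1: the system.} By Propositions \ref{prop:crit} and \ref{prop:sobnec}, $\Gamma\setminus\Sigma$ is smooth. By \eqref{eq:corr}, all the correctors are smooth up to it. We use the coordinates $y=(x',\varphi(x))$ on a fixed half ball, and write $|\cdot|_k$ for an algebra norm of $C^{k,1/2}$ there. Since $\Delta_xy_d=-\lambda_1y_d$, the equations are
\begin{align}
\Psi'(\nabla v):D^2v&=\lambda_1y_d, & \theta/v_d&=z_1,\label{eq:sysv}\\
v_d^{-1}K(\nabla v):D^2z_j-\lambda_1y_d\,\partial_dz_j&=-\sum_{i\leq j}a_iz_{j-i}, &
\theta^{-1}K(\nabla v)\nabla z_j\cdot e_d&=z_{j+1}.\label{eq:sysz}
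\end{align}
The conditions on the right hold on $\{y_d=0\}$. Problem \eqref{eq:sysz} and the linearization of \eqref{eq:sysv} in $v$ are elliptic oblique derivative problems, so Schauder estimates apply to both.

Bounds of the form $B^{j+1}j!^s$, with $B$ unspecified, are stable under shifts and convolutions of sequences. Start from Lemma \ref{lem:size} and apply a fixed number of times the local Sobolev estimates for the Neumann problems $\dn u_j=-u_{j+1}$. On a smaller half ball we obtain
\begin{equation}\label{eq:base}
|z_j|_2\leq CW_{j,0}\quad\text{for all }j,
\end{equation}
for some $B\geq\max\{1,2A\}$, which is fixed from now on.

\emph{Step 2: majorant norms.} Let $e$ be a unit vector with $e\cdot e_d=0$. Let $\chi$ be a cutoff equal to $1$ near the origin and vanishing near the curved boundary of the half ball. For smooth $z$, consider the formal Taylor series in $t$ of $z(y+t\chi(y)e)$:
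\[
z^\sharp=\sum_{l\geq0}t^lz^{[l]},\qquad z^{[l]}=\chi^l\,\partial_e^lz/l!.
\]
The map $z\mapsto z^\sharp$ respects products and compositions, and it fixes $y_d$. It also satisfies $(\nabla z)^\sharp=J_t\nabla z^\sharp$, where $J_t=(I+t\nabla\chi\otimes e)^{-1}$ is analytic in $t$.

For a formal series $Z=\sum t^lZ_l$ and small $\delta>0$, put
\[
\|Z\|^L_{k,j}=\sum_{l\leq L}\delta^l\,|Z_l|_k/W_{j,l}.
\]
By \eqref{eq:W}, we have $\|YZ\|^L_{k,j}\leq\|Y\|^L_{k,0}\|Z\|^L_{k,j}$. The identity
\[
l\,z^{[l]}=\chi\,\partial_ez^{[l-1]}-(l-1)(\partial_e\chi)\,z^{[l-1]}
\]
gives, by iteration, $l\,|z^{[l]}|_1\leq\sum_{p=1}^lC^p|z^{[l-p]}|_2$. Using \eqref{eq:W} again, we obtain
\begin{equation}\label{eq:gain}
\|z^\sharp-z\|^L_{1,j}\leq C\delta\,\|z^\sharp\|^{L-1}_{2,j+1}\leq C\delta\,\|z^\sharp\|^{L-1}_{2,j}.
\end{equation}
Here and below the constants do not depend on $j$, $L$, $\delta$ or $e$.

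\emph{Step 3: induction on $L$.} Set
\[
\mathcal V_L=\|v^\sharp-v\|^L_{2,0},\qquad \mathcal Z_L=\sup_j\|z_j^\sharp-z_j\|^L_{2,j}.
\]
Both vanish for $L=0$. Assume that $\mathcal V_{L-1}\leq\sqrt\delta$ and $\mathcal Z_{L-1}\leq1$. By \eqref{eq:base}, the norms $\|z_j^\sharp\|^{L-1}_{2,j}$ are then uniformly bounded.

Applying $\sharp$ to \eqref{eq:sysv} gives $\mathcal F(t,v^\sharp)=(\lambda_1y_d,z_1^\sharp)$, where $\mathcal F$ is obtained by replacing $\nabla$ with $J_t\nabla$. The map $\mathcal F$ is analytic from a neighborhood of $(0,v)$ in $\R\times C^{2,1/2}$ into $C^{0,1/2}\times C^{1,1/2}$. Write
\[
\mathcal F(t,v+Y)=\mathcal F(0,v)+\mathcal DY+\mathcal N(t,Y).
\]
Each term in the power series of $\mathcal N$ contains a factor $t$ or at least two factors $Y$. For $Y=v^\sharp-v$, its coefficients up to $t^L$ therefore involve only the $v^{[l]}$ with $l<L$. Their weighted sum is at most $C(\delta+\mathcal V_{L-1}^2)$.

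Apply the Schauder estimate for $\mathcal D$ to each $v^{[l]}$, $1\le l\le L$, and sum. The terms coming from $z_1^\sharp-z_1$, and the zero-order terms of the estimate, are controlled by \eqref{eq:gain}. Hence
\[
\mathcal V_L\leq C(\delta+\mathcal V_{L-1}^2)\leq C\delta .
\]

Now apply $\sharp$ to \eqref{eq:sysz}. The operators on the left change by a series of operators without constant term, independent of $j$, whose weighted norm is at most $C(\delta+\mathcal V_L)$. By \eqref{eq:gain} and \eqref{eq:W}, the right-hand sides satisfy
\[
\|z_{j+1}^\sharp-z_{j+1}\|^L_{1,j}\leq C\delta,\qquad
\sum_{i\leq j}|a_i|\,\|z^\sharp_{j-i}-z_{j-i}\|^L_{0,j}\leq C\delta\sum_i\frac{|a_i|}{W_{i,0}}\leq C\delta .
\]
The Schauder estimate gives $\mathcal Z_L\leq C(\delta+\mathcal V_L)\leq C\delta$. For small $\delta$ the induction closes.

We conclude that $|\partial_e^lv|\leq C\delta^{-l}l!^s$ near the origin, for all $l$ and all tangential unit vectors $e$. By polarization, $v(\cdot,0)\in G^s$.
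\end{proof}

\begin{proposition}\label{prop:gevsuf}
If $\Gamma$ is of class $G^s$, then the correctors of $\lambda_1$ satisfy $|a_j|+\|u_j\|_{H^2(\Omega)}\leq C^{j+1}j!^s$.
\end{proposition}

\begin{proof}
All correctors exist and are smooth on $\overline\Omega$. By Section \ref{app:gev}, both $\varphi$ and the harmonic extension $\mathsf N$ of $\nu$ are of class $G^s$ on $\overline\Omega$. The $G^s$ vector fields $(\partial_i\varphi)\partial_k-(\partial_k\varphi)\partial_i$ are tangent to $\Gamma$. By Hopf's lemma they span its tangent spaces. Call them $X_1,X_2,\dots$, and write $X_I$ for the product indexed by a word $I$.

For $P=\Delta$ or $P=\mathsf N\cdot\nabla$, the Leibniz rule reads
\[
X_IP=\sum_{J\subset I}(\ad_JP)\,X_{I\setminus J},
\]
where $J$ runs over the subwords of $I$. If $|J|=p$, the iterated commutator $\ad_JP$ has order at most that of $P$. Its coefficients are bounded in $C^3$ by $C^{p+1}p!^s$. We also have
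\[
\|\nabla f\|_{H^{3/2}(\Gamma)}\leq C\big(\|f\|_{H^2}+\max_i\|X_if\|_{H^2}\big).
\]

Let $n_{j,l}=\max_{|I|=l}\|X_Iu_j\|_{H^2}/l!$, and $n_{-1,l}=0$. Apply the $H^2$ estimate for the Dirichlet problem to $X_Iu_j$, whose trace for $j\geq1$ is $-X_I(\mathsf N\cdot\nabla u_{j-1})$. For $l\geq1$ we get
\[
n_{j,l}\leq\sum_{p=1}^lC^{p+1}W_{0,p}\,n_{j,l-p}+C\sum_{i=1}^j|a_i|\,n_{j-i,l}
+\sum_{p=0}^lC^{p+1}W_{0,p}\big(n_{j-1,l-p}+(l-p+1)n_{j-1,l-p+1}\big).
\]
The contribution of $\lambda_1X_Iu_j$ is included in the term $p=1$ of the first sum. The inequality also holds for $l=0$ and $j\geq1$, because $u_j\perp\varphi$. Moreover, $|a_i|\leq Cn_{i-1,0}$ by \eqref{eq:aj}.

We prove that $n_{j,l}\leq n_{0,0}D^lW_{j,l}$, by induction on $j$ and then on $l$. Use \eqref{eq:W} and
\[
\sum_{i=1}^j(i-1)!^s(j-i+l)!^s\leq(j+l)!^s .
\]
For large $D$, the three sums are at most $C'/D$, $C'/B$ and $C'D/B$ times the claimed bound, with $C'$ independent of $B$ and $D$. It remains to choose $D$ large and then $B$ large.
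\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
By Proposition \ref{prop:crit}, $\lambda_1$ satisfies $(C_N)$. Lemmas \ref{lem:int} and \ref{lem:sing} give the first assertions and (ii). Propositions \ref{prop:sobnec} and \ref{prop:gevnec} give (i).

For (iii), let $x_0\in\Gamma$. Take a circular cone with vertex $x_0$ whose closure, near $x_0$, lies in $\Omega\cup\{x_0\}$. It carries a positive harmonic function vanishing on its boundary, homogeneous of some degree $\kappa$. Since $\varphi$ is positive and superharmonic in $\Omega$, the maximum principle gives $\varphi\geq c|x-x_0|^\kappa$ on the axis near $x_0$.

If $\Omega$ is $C^1$, then $\kappa$ can be taken arbitrarily close to $1$. Under the second assumption, the cone can be taken strictly wider than $\{\sqrt{d-1}\,x_d>|x'|\}$. The latter carries the harmonic polynomial $(d-1)x_d^2-|x'|^2$, so $\kappa<2$. In both cases (ii) shows that $x_0\notin\Sigma$.
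\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
Theorem \ref{thm:lip} gives (a)$\Rightarrow$(c). Propositions \ref{prop:sobsuf} and \ref{prop:crit} give (c)$\Rightarrow$(b). Finally, (b) contains (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gev}]
The first equivalence follows from Theorem \ref{thm:lip} and Propositions \ref{prop:gevsuf} and \ref{prop:crit}. If $\mathcal B$ converges near $0$, then \eqref{eq:growth} holds with $s=1$, so $\Gamma$ is analytic. It remains to prove Borel summability for analytic $\Gamma$.

Let $\alpha$ be complex with $|\arg\alpha|\leq3\pi/4$. Multiply the sesquilinear form of $H_\alpha+1$ by $e^{-i\arg\alpha/2}$ and take real parts. This shows that $u=(H_\alpha+1)^{-1}f$ exists and that
\[
\|u\|_{H^1}^2+|\alpha|\,\|u\|_\Gamma^2\leq C\|f\|^2 .
\]
By compactness, these resolvents converge in norm to the Dirichlet resolvent as $|\alpha|\to\infty$ in the sector. Hence $\lambda_1^\alpha$ extends holomorphically to large $\alpha$ in the sector. It has a normalized eigenfunction $\psi$ with $\psi\to\varphi$ in $L^2$ and $\|\psi\|_\Gamma\leq C$.

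Green's formula and \eqref{eq:U} give, for every $m\geq1$,
\[
(\lambda_1^\alpha-\ell)(U,\psi)=\e^m\langle\dn u_m,\psi\rangle-\e^{m+1}(r,\psi).
\]
Suppose that $m|\e|\leq c$, with $c$ small. By Proposition \ref{prop:gevsuf}, $\|U-\varphi\|\leq1/4$ and the right-hand side is bounded by $(Cm|\e|)^m$. Therefore
\[
\Big|\lambda_1^\alpha-\sum_{j<m}a_j\e^j\Big|\leq(Cm|\e|)^m .
\]
If $m|\e|>c$, the same bound holds with a larger $C$, by estimating each term on the left separately. Since $m^m\leq e^mm!$, Watson's theorem (Section \ref{app:gev}) concludes the proof.
\end{proof}

\appendix

\section{Regularity of solutions and other quoted results}\label{app}

\subsection{The Dirichlet problem in Lipschitz domains}\label{app:harm}

Let $u\in H^1(\Omega)$ with $\Delta u\in L^2(\Omega)$ and $u|_\Gamma\in H^1(\Gamma)$. Then $\dn u\in L^2(\Gamma)$, with the corresponding estimate (Ne\v cas; see \cite[Theorem 4.24]{McL}).

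Apply this to the solution $\psi\in H_0^1$ of $-\Delta\psi=u$ and use Green's formula. We get $\|u\|\leq C\|u\|_\Gamma$ for harmonic $u\in H^1(\Omega)$. Solving $(-\Delta-\lambda_1)\psi=u$ instead gives
\begin{equation}\label{eq:dual}
\|u\|\leq C\big(\|u\|_\Gamma+\|(\Delta+\lambda_1)u\|\big)\quad\text{for }u\in H^1(\Omega),\ u\perp\varphi .
\end{equation}

We use three further facts; see \cite{Ken}.
\begin{itemize}
\item Harmonic measure and surface measure are mutually absolutely continuous.
\item A harmonic function with nontangential maximal function in $L^2(\Gamma)$ is the integral of its nontangential limits against harmonic measure.
\item The derivatives of the harmonic extension of a function in $H^1(\Gamma)$ have nontangential maximal functions in $L^2(\Gamma)$. Their limits agree with the tangential and the weak normal derivatives.
\end{itemize}
Finally, Lipschitz domains are intrinsically ultracontractive \cite{DS}. In particular,
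\begin{equation}\label{eq:IU}
|e^{\Delta_D}f|\leq C\|f\|\,\varphi\quad\text{for }f\in L^2(\Omega).
\end{equation}

\subsection{The Neumann problem in Lipschitz domains}\label{app:neu}

Let $u\in H^1(\Omega)$ with $\Delta u\in L^2(\Omega)$.

(a) \emph{Let $d\geq3$ and $0<\mu\leq(d-2)/2$. If $f=(1-\Delta)u\in L^{d/(2+\mu)}(\Omega)$ and $\dn u\in L^{(d-1)/(1+\mu)}(\Gamma)$, then $u\in L^{d/\mu}(\Omega)$ and $u|_\Gamma\in L^{(d-1)/\mu}(\Gamma)$.}

Indeed, let $t=(d-2)/\mu$ and $z=u\min\{|u|,k\}^{t/2-1}$. Testing with $u\min\{|u|,k\}^{t-2}$ gives
\[
c\|z\|_{H^1}^2\leq\int_\Omega|f||z|^{2-2/t}+\int_\Gamma|\dn u||z|^{2-2/t}\leq C\|z\|_{H^1}^{2-2/t},
\]
by the H\"older, Sobolev and trace inequalities. Now let $k\to\infty$.

(b) \emph{Let $0<\beta<1$ and $c\in\R$. If $(\Delta+c)u$ is bounded and $\dn u\in L^{(d-1)/(1-\beta)}(\Gamma)$, then $u$ is H\"older continuous on $\overline\Omega$. If also $u\geq0$ and $u(x_0)=0$, then $u(x)\leq C|x-x_0|^\beta$.}

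Indeed, flatten the boundary by a bi-Lipschitz map and reflect evenly. We obtain a uniformly elliptic equation in divergence form. By the trace theorem, its source lies in $W^{-1,p}$ with $p=d/(1-\beta)>d$. The claims follow from \cite[Theorems 8.17, 8.18 and 8.24]{GT}. For $u\geq0$, the first two give $\sup_{B_r}u\leq C(\inf_{B_r}u+r^\beta)$.

\subsection{The one-phase problem}\label{app:fb}

Let $f$ be bounded and continuous, and let $g\geq0$ be H\"older continuous. Let $u\geq0$ be a continuous solution of $\Delta u=f$ in $\{u>0\}$. The condition $|\nabla u|=g$ on $\partial\{u>0\}$ holds in the viscosity sense if the following is true. Whenever $\psi\in C^2$, $\psi(x_0)=0$, $\nabla\psi(x_0)\neq0$ and $\psi^+$ touches $u$ from below at a point $x_0\in\partial\{u>0\}$, we have $|\nabla\psi(x_0)|\leq g(x_0)$. The reverse inequality is required for contact from above.

De Silva \cite[Theorem 1.2]{DeS}, extending a theorem of Caffarelli, proved the following for such $u$. If $\partial\{u>0\}$ is a Lipschitz graph near $x_0$ and $g(x_0)>0$, then it is of class $C^{1,\gamma}$ near $x_0$.

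\subsection{Paraproducts}\label{app:para}

We refer to \cite{Bony} and \cite[Chapter 2]{BCD}. Let $C_*^\mu=B^\mu_{\infty,\infty}$, so that $L^p(\R^n)\subset C_*^{-n/p}$.

The paraproduct $P_b$ has norm at most $C_t\|b\|_\infty$ on each $H^t$. It maps $H^t$ into $H^{t-\mu}$ if $b\in C_*^{-\mu}$ with $\mu>0$. Modulo smooth functions, $P_bF$ depends locally on $b$ and $F$, and it equals $bF$ for constant $b$.

Let $0<\gamma<1$, $t\geq0$ and $b\in C^\gamma$. Then $[\chi,P_b]$, for $\chi\in C_c^\infty$, and $F\mapsto bF-P_bF-P_Fb$ both map $H^t$ into $H^{t+\gamma}$. Consequently, for $b\in H^\sigma\cap C^\gamma$ and $F\in H^t\cap C_*^{-\mu}$,
\begin{equation}\label{eq:prod}
bF-P_bF\in H^{\min\{t+\gamma,\,\sigma-\mu\}},\qquad bF\in H^{\min\{t,\,\sigma-\mu\}}.
\end{equation}
Here $\mu>0$, and $\mu=0$ is allowed if $F$ is bounded. Finally, if $\Psi$ is smooth and $p\in H^\sigma\cap C^\gamma$ with $\sigma>0$, then locally $\Psi(p)\in H^\sigma\cap C^\gamma$ and
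\begin{equation}\label{eq:paralin}
\Psi(p)-P_{\Psi'(p)}\,p\in H^{\sigma+\gamma}.
\end{equation}

\subsection{Gevrey regularity and Borel sums}\label{app:gev}

If $\Gamma$ and the Dirichlet datum are of class $G^s$, then $H^1$ solutions of $(\Delta+c)u=0$ are of class $G^s$ on $\overline\Omega$ \cite[Chapter 8]{LM}.

Watson's theorem \cite[Theorem XII.21]{RS} concerns a function $f$ holomorphic in a sector $\{0<|\e|<\e_0,\ |\arg\e|<\vartheta\}$ with $\vartheta>\pi/2$. Suppose that $|f(\e)-\sum_{j<m}a_j\e^j|\leq C^{m+1}m!\,|\e|^m$ there, for all $m$. Then $f$ is the Borel sum of $\sum a_j\e^j$ for small $\e>0$.

\begin{thebibliography}{99}

\bibitem{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

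\bibitem{BDM} R. Barbato, F. Della Pietra and A. L. Masiello, \emph{Asymptotic behavior of the first Robin eigenvalue of nonlinear operators}, arXiv:2607.24488.

\bibitem{BBBT} F. Belgacem, H. BelHadjAli, A. BenAmor and A. Thabet, \emph{The Robin Laplacian in the large coupling limit: convergence and spectral asymptotic}, arXiv:1511.06086.

\bibitem{BORS} A. Bisterzo, R. Ognibene, P. Roychowdhury and G. Siclari, \emph{On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications}, arXiv:2608.16788.

\bibitem{BKL} S. B\"ogli, J. B. Kennedy and R. Lang, \emph{On the eigenvalues of the Robin Laplacian with a complex parameter}, arXiv:1908.06041.

\bibitem{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).

\bibitem{BFK} D. Bucur, P. Freitas and J. Kennedy, \emph{The Robin problem}, in Shape Optimization and Spectral Theory, De Gruyter, 2017.

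\bibitem{CD} M. Costabel and M. Dauge, \emph{A singularly perturbed mixed boundary value problem}, Comm. Partial Differential Equations 21 (1996).

\bibitem{DS} E. B. Davies and B. Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. 59 (1984).

\bibitem{DeS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011); arXiv:0912.2057.

\bibitem{EPS} J. Escher, J. Pr\"uss and G. Simonett, \emph{A new approach to the regularity of solutions for parabolic equations}, in Evolution Equations, Dekker, 2003.

\bibitem{Fil} A. V. Filinovskiy, \emph{On the asymptotic behavior of eigenvalues and eigenfunctions of the Robin problem with large parameter}, Math. Model. Anal. 22 (2017).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

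\bibitem{Jer} D. Jerison, \emph{Regularity of the Poisson kernel and free boundary problems}, Colloq. Math. 60/61 (1990).

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1976.

\bibitem{Ken} C. E. Kenig, \emph{Harmonic Analysis Techniques for Second Order Elliptic Boundary Value Problems}, CBMS 83, Amer. Math. Soc., 1994.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa 4 (1977).

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications III}, Springer, 1973.

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge Univ. Press, 2000.

\bibitem{Nel} E. Nelson, \emph{Analytic vectors}, Ann. of Math. 70 (1959).

\bibitem{Ogn} R. Ognibene, \emph{On asymptotics of Robin eigenvalues in the Dirichlet limit}, arXiv:2407.19505.

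\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press, 1978.

\bibitem{SZ} H. F. Smith and M. Zworski, \emph{Heat traces and existence of scattering resonances for bounded potentials}, arXiv:1411.5420.

\end{thebibliography}

\end{document}
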